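# A short construction of the antiholomorphic representations of orthogonal and symplectic quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the series $B_l$, $C_l$ and $D_l$, Šťovíček gave explicit rules by which the deformed enveloping algebra acts on polynomials in the quantum coordinates of the big cell of an isotropic Grassmannian. We give a short proof that these rules define a module for every value of the parameter, and that the unit generates a finite-dimensional irreducible submodule at the dominant integral values. The long R-matrix computations are replaced by a comparison of images and kernels of projections.

## 1. Introduction

The Borel–Weil construction has been quantized both globally, by induction [9], and locally, in coordinates on a big cell [4, 5, 12]. For the orthogonal and symplectic Grassmannians, the local construction is due to Šťovíček [13]. His coordinate algebra $\mathcal C$ is given by one matrix relation for a projection $x$. His main result [13, Propositions 5.4 and 6.1] says that two explicit rules, (5.1) and (5.2) below, make $\mathcal C$ a module, and that the unit generates a finite-dimensional irreducible submodule for suitable values of the parameter.

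Our aim is a simpler proof of both statements. The proof in [13] expands two inverse matrices into R-matrix polynomials. It then checks one relation through thirteen intermediate identities, and another by a computation whose details are omitted.

The closest later work is [14], where the same author simplified the construction by twisting a module algebra with a cocycle. Our formula (5.3) is his ansatz. However, [14] treats the generic orbits, and it starts from the dressing action and the commutation relations of a complete unitriangular coordinate matrix, both taken from [5]. For $\mathcal C$, which is presented by a single block column, the analogues of these inputs are exactly what has to be proved.

We work directly with that presentation. The untwisted action is obtained by moving the image of $x$ with the braiding $S$ while keeping its kernel fixed. The twist is $\xi^G$, where $G$ is the grading defined by two opposite flags, and the main point is that $S$ preserves the total degree. The flags impose opposite inequalities on the blocks of $S$ and of $S^{-1}$. On the other hand, the skein relation
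$$S-S^{-1}=(q-q^{-1})(I-c\bar c)$$
shows that the degree-changing blocks of these two operators coincide. Hence these blocks vanish. No expansion of an inverse matrix, basis of $\mathcal C$ or Gauss decomposition of the quantum group is needed.

The calculus of $S,c,\bar c$ is that of Birman–Wenzl and Murakami [1, 8]. Lemma 3.2 combines the fractional linear form of the dressing action [5] with the covariance argument for the reflection equation [7]. Several auxiliary facts below have counterparts in [13], but all are proved here. We also check two points that [13] does not spell out: the orthogonality relation for the action, and the nilpotency behind finite dimensionality.

Section 2 collects the standard facts we use. Section 3 constructs the untwisted action and Section 4 the grading. The two main statements are proved in Sections 5 and 6, and Section 7 comments on their scope.

## 2. Preliminaries

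Let $q=e^{-h}$, $h>0$, and $\gamma=q-q^{-1}$. Let $V=\mathbb C^N$, with $N=2l+1$ for $B_l$ and $N=2l$ otherwise. Its basis vectors $e_j$ are indexed in unit steps from $-(N-1)/2$ to $(N-1)/2$. They have weights $w_j=-w_{-j}$, with $\langle w_j,w_k\rangle=\delta_{jk}-\delta_{j,-k}$.

Put $\epsilon=\varepsilon_j=1$ for $B_l,D_l$, and $\epsilon=-1$, $\varepsilon_j=\operatorname{sgn}j$ for $C_l$. With $\rho_j=-j+\frac\epsilon2\operatorname{sgn}j$, the R-matrix is
$$R=\sum_{j,k}q^{\langle w_j,w_k\rangle}e_{jj}\otimes e_{kk}+\gamma\sum_{j>k}e_{jk}\otimes\bigl(e_{kj}-\varepsilon_j\varepsilon_kq^{\rho_j-\rho_k}e_{-j,-k}\bigr).\tag{2.1}$$
Let $P$ be the flip and set
$$S=R_{12}P,\qquad c=\sum_j\varepsilon_{-j}q^{\rho_j}e_j\otimes e_{-j},\qquad \bar c=\epsilon\,c^t,\qquad\kappa=\epsilon q^{\epsilon-N}.$$
The matrix $K_{12}$ of [13] is $c\bar cP$. We write $c_{12}=c\otimes I$ and $c_{23}=I\otimes c$ for the maps $V\to V^{\otimes3}$, and similarly for $\bar c$. The standard identities [6, 10] are
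$$S_{12}S_{23}S_{12}=S_{23}S_{12}S_{23},\tag{2.2}$$
$$S-S^{-1}=\gamma(I-c\bar c),\qquad Sc=\kappa c,\qquad\bar cS=\kappa\bar c,\tag{2.3}$$
$$S_{12}^{\pm1}c_{23}=S_{23}^{\mp1}c_{12},\qquad\bar c_{23}S_{12}^{\pm1}=\bar c_{12}S_{23}^{\mp1},\qquad\bar c_{12}c_{23}=\bar c_{23}c_{12}=I.\tag{2.4}$$
Since $c$ and $\bar c$ are nondegenerate, either may be cancelled from an equation in which nothing else acts on one of its two tensor factors.

Fix a positive index $r$. Let $E$ and $F$ be the coordinate projections onto the spans of the $e_j$ with $j\le-r$ and $j\ge r$, respectively. Put $G^0=F-E=\operatorname{diag}(g_j)$. Then
$$E_2c=F_1c,\qquad F_2c=E_1c,\qquad \bar cE_2=\bar cF_1.$$

By (2.1), $R$ preserves weights. It is lower triangular in the first factor, with diagonal blocks $d_j=\operatorname{diag}(q^{\langle w_j,w_k\rangle})_k$, and upper triangular in the second factor. Hence
$$S\operatorname{Ker}E_2=\operatorname{Ker}E_1,\qquad S\operatorname{Im}F_2=\operatorname{Im}F_1,\qquad[S,G^0_1+G^0_2]=[S,E_1E_2]=0.\tag{2.5}$$
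With $p=\epsilon q^{1+\epsilon-2r}$, summing a geometric series gives
$$\tau:=\bar cE_1c=\epsilon\sum_{j\le-r}q^{2\rho_j}=\gamma^{-1}(\kappa^{-1}-p^{-1}).\tag{2.6}$$

**Definition 2.1.** The algebra $\tilde{\mathcal A}_d$ is generated by the entries of a matrix $M$, subject to
$$[S,\,M_1S^{-1}M_1]=0,\qquad M_1S^{-1}M_1c=\kappa^{-1}c.\tag{2.7}$$

These are the relations (2.32) and (2.33) of [13]. The latter is written there using $M^{-1}$, and our $M$ will be invertible.

The algebra $\mathcal A_d$ is generated by an upper triangular matrix $\Lambda$ and a lower triangular matrix $\Lambda^*$. They have the same diagonal, with $\prod_j\Lambda_{jj}=1$. In terms of $T^+=\Lambda^*$ and $T^-=\Lambda^{-1}$, the remaining relations are
$$ST^a_1T^b_2=T^b_1T^a_2S\quad(a\le b),\qquad T^a_1T^a_2c=c,\qquad\bar c\,T^a_1T^a_2=\bar c.\tag{2.8}$$
Here and below $a,b\in\{\pm1\}$, abbreviated to $\pm$.

The simple roots are $\alpha_i=w_s-w_t$, where $(t,s)=(i-1,i)$ for $B_l$ and $(t,s)=(i-\frac32,i-\frac12)$ for $C_l,D_l$. The one exception is $(t,s)=(-\frac12,\frac32)$ for $\alpha_1$ in $D_l$. Two published results will be used, in Section 6 only.

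**(A)** [10], [6, Sec. 8.5]. An $\mathcal A_d$-module on which the $\Lambda_{jj}$ are simultaneously diagonalizable, with positive eigenvalues, is a module over the deformed enveloping algebra $\mathcal U_h$. The element $\Lambda_{jj}$ acts on vectors of weight $\mu$ by $q^{\langle w_j,\mu\rangle}$. The generators $X_i^-$ and $X_i^+$ are $\Lambda_{ts}$ and $T^+_{st}$, multiplied by invertible functions of the diagonal entries. Together with the diagonal entries and their real powers, they generate all entries of $\Lambda$ and $\Lambda^*$. For $D_l$ one has $T^+_{1/2,-1/2}=0$.

**(B)** [2, Ch. 5], [11]. Suppose a $\mathcal U_h$-module is generated by a lowest weight vector $v$ of weight $-\sum n_i\omega_i$, with $n_i\in\mathbb Z_+$, and that $(X_i^+)^{n_i+1}v=0$ for all $i$. Then it is finite-dimensional and irreducible.

## 3. Fractional linear transformations of the big cell

**Definition 3.1.** Let $x$ be a matrix with $xE=x$ and $Ex=E$. The unital algebra $\mathcal C$ is generated by its free entries $x_{jk}$, $k\le-r<j$, subject to
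$$[S,\Pi]=0,\qquad\text{where }\Pi=x_1Sx_1.\tag{3.1}$$

This is the algebra $\mathcal C_{\rm ah}$ of [13, Definition 3.3], with $x=E^-+\mathfrak Z^*$. We give $x_{jk}$ the weight $w_j-w_k$.

Matrices over $\mathcal C$ act from the left on the free right modules $V^{\otimes n}\otimes\mathcal C$. Images and kernels refer to this action. Thus the conditions $xE=x$, $Ex=E$ say that $x$ is a projection with kernel $\operatorname{Ker}E$. By (2.5), these two conditions alone imply
$$\Pi=\Pi E_1E_2,\qquad E_1E_2\Pi=SE_1E_2.\tag{3.2}$$
In particular $x=E$ satisfies (3.1), so $\mathcal C\ne0$.

A homomorphism $\phi:\mathcal C\to\operatorname{Mat}_N(\mathcal C)$ is applied to matrices entrywise, *with the new tensor factor placed first*:
$$\phi(u)=\sum_{j,k}\phi(u_{jk})\otimes e_{jk}.$$
This respects products, and $\phi(u)=I\otimes u$ for numerical $u$. Identity factors on the right are often omitted.

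**Lemma 3.2.** *For $a=\pm1$ there is a unital homomorphism $\phi_a:\mathcal C\to\operatorname{Mat}_N(\mathcal C)$ such that $\phi_a(x)$ is the projection onto $\operatorname{Im}(S^ax_1)$ along $\operatorname{Ker}E_2$. The matrices $\phi_+(f)$ are lower triangular and the matrices $\phi_-(f)$ are upper triangular. For a monomial $f$ of weight $\mu$,*
$$\phi_a(f)_{jj}=q^{a\langle w_j,\mu\rangle}f.\tag{3.3}$$

*Proof.* Put $\tilde R=S^aP$, which is $R_{12}$ or $R_{21}^{-1}$. It is triangular in the first factor, with diagonal blocks $d_j^a$. So $E_2\tilde Rx_2$ is triangular with diagonal blocks $d_j^aE$, and is invertible on $\operatorname{Im}E_2$. The required projection is
$$u=\tilde Rx_2\,(E_2\tilde Rx_2)^{-1}E_2.$$
It is triangular with diagonal blocks $d_j^axd_j^{-a}$, which will give (3.3).

It remains to show that $u$ satisfies (3.1), that is, that $\Pi'=u_{12}S_{23}u_{12}$ commutes with $S_{23}$. Consider
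$$W=\tilde R_{12}\tilde R_{13}\,x_2S_{23}x_2.$$
By the Yang–Baxter equation and (3.1), $W$ commutes with $S_{23}$. Since $x_2$ commutes with $\tilde R_{13}$, we also have $u_{12}W=W$. Therefore $\Pi'W=S_{23}W$, and
$$\Pi'S_{23}W=\Pi'WS_{23}=S_{23}WS_{23}=S_{23}\Pi'W.$$

Put $e=E_2E_3$. By (3.2), applied to $u$, we have $[\Pi',S_{23}]=[\Pi',S_{23}]e$. Hence $[\Pi',S_{23}]\,eW=0$. But $eW=eWe$ is triangular in the first factor, with diagonal blocks $(d_j\otimes d_j)^aS_{23}e$ by (3.2). So it is invertible on $\operatorname{Im}e$, and $[\Pi',S_{23}]=0$. ∎

We shall repeatedly use the following fact: a map carrying the image and kernel of one projection into the image and kernel of another intertwines the two projections.

**Lemma 3.3.** *For all $f\in\mathcal C$,*
$$S\,\phi_a\phi_b(f)=\phi_b\phi_a(f)\,S\quad(a\le b),\qquad\phi_a^2(f)\,c=cf,\qquad\bar c\,\phi_a^2(f)=f\bar c.$$

*Proof.* It suffices to treat the entries of $x$. Two matrices have the same image exactly when each is a right multiple of the other, and $\phi_a$ preserves this property. Thus $\phi_a\phi_b(x)$ is the projection onto $\operatorname{Im}(S_{23}^bS_{12}^ax_1)$ along $\operatorname{Ker}E_3$.

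The maps $S_{12}$, $c_{12}$ and $\bar c_{12}$ clearly respect the kernels. They respect the images because, by (2.2) and (2.4),
$$S_{12}S_{23}^bS_{12}^ax_1=S_{23}^aS_{12}^bx_1S_{23}\quad(a\le b),$$
$$c_{12}x=S_{23}^aS_{12}^ax_1c_{23},\qquad\bar c_{12}S_{23}^aS_{12}^ax_1=x\bar c_{23}.\qquad∎$$

From now on we write $\hat u=\phi_+(u)$.

**Lemma 3.4.** *The matrix $x$ commutes with $\hat f$ for every $f\in\mathcal C$. Moreover, with $z=x-E$,*
$$\phi_-(x)=S^{-1}x_1S,\qquad\hat x=\bigl[I-(I-E_2)R_{12}z_2R_{12}^{-1}\bigr]^{-1}E_2.\tag{3.4}$$

*Proof.* The matrix $x_1$ preserves $\operatorname{Ker}E_2$. It preserves $\operatorname{Im}(Sx_1)$ too, since $x_1Sx_1=S\Pi S^{-1}$. So it commutes with $\hat x$, which proves the first claim.

The projection $S^{-1}x_1S$ has the image and kernel prescribed for $\phi_-(x)$.

Finally, $A=(I-E_2)R_{12}z_2R_{12}^{-1}$ is strictly lower triangular in the lexicographic order, so $I-A$ is invertible. Write $\hat x=R_{12}x_2v$. From $zx=z$ and $(I-E_2)R_{12}E_2=0$ we get $A\hat x=(I-E_2)\hat x$. Thus $(I-A)\hat x=E_2\hat x=E_2$. ∎

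## 4. The dual projection and the grading

Define the matrix $y$ by
$$\bar c\,y_1=p\,\bar c\,x_1S.\tag{4.1}$$
This is the adjoint of [13, (3.17)], so $y$ is the matrix $E^++\mathfrak V^*$ of that paper.

**Lemma 4.1.** *The matrix $y$ is a projection onto $\operatorname{Im}F$, and $xy=yx=0$. Furthermore,*
$$y_1c=pSx_1c,\qquad\phi_-(y)=S^{-1}y_1S.\tag{4.2}$$

*Proof.* By (2.4),
$$\bar c_{23}y_1c_{12}=y=\bar c_{12}y_1c_{23}=p\,\bar c_{12}x_1S_{12}c_{23}=p\,\bar c_{12}S_{23}^{-1}x_1c_{12}=p\,\bar c_{23}S_{12}x_1c_{12}.$$
Cancelling $\bar c_{23}$ gives the first formula in (4.2). Applying $\phi_-$ to it gives the second:
$$\phi_-(y)c_{23}=pS_{23}S_{12}^{-1}S_{23}^{-1}x_1c_{12}=S_{12}^{-1}S_{23}^{-1}y_1c_{12}=S_{12}^{-1}y_1S_{12}c_{23}.$$

Since $x_1c\in\operatorname{Im}F_2$, (2.5) and (4.2) give $Fy=y$. Next, we have $E_2x_1c=0$ and $\bar cx_1c=\tau$, and (2.5) gives $E_2S^{-1}x_1=E_2S^{-1}$. Therefore
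$$E_2y_1c=pE_2(S^{-1}+\gamma-\gamma c\bar c)x_1c=p(\kappa^{-1}-\gamma\tau)E_2c=E_2c.\tag{4.3}$$
This says $yF=F$. So $y$ is a projection onto $\operatorname{Im}F$, and $xy=xEFy=0$.

By (2.3), $\Pi$ commutes with $c\bar c$. Also $\Pi c=\Pi E_1E_2c=0$. Hence $\bar c\Pi=0$, and (4.1) gives $yx=0$. ∎

**Lemma 4.2.** *The matrix $y$ commutes with every $\hat f$, and*
$$\hat xc=y_1c,\qquad\bar c\hat x=\bar cy_1,\qquad\hat yc=x_1c,\qquad\bar c\hat y=\bar cx_1.\tag{4.4}$$

*Proof.* We have $y_1c\in\operatorname{Im}\hat x$ by (4.2), and $c-y_1c\in\operatorname{Ker}\hat x$ by (4.3). This is the first identity.

For the second, note that $\bar cy_1E_2=\bar cF_1y_1=\bar cy_1$, so $\bar cy_1$ vanishes on $\operatorname{Ker}\hat x$. It agrees with $\bar c$ on $\operatorname{Im}\hat x$, because $S^2=I+\gamma S-\gamma\kappa c\bar c$ and $\bar c\Pi=0$ give
$$\bar cy_1Sx_1=p\,\bar cx_1S^2x_1=p(1-\gamma\kappa\tau)\,\bar cx_1=\kappa\,\bar cx_1=\bar cSx_1.$$

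Put $X=\phi_+^2(x)$. Applying $\phi_+$ to the first two identities yields
$$Xc_{23}=\hat yc_{23},\qquad\bar c_{23}X=\bar c_{23}\hat y.\tag{4.5}$$
Multiply these by $\bar c_{12}$ on the left and by $c_{12}$ on the right, respectively. By Lemma 3.3 and (2.4) we obtain $\bar c_{12}\hat yc_{23}=x=\bar c_{23}\hat yc_{12}$. This is equivalent to the last two identities.

Finally, $y=\bar c_{23}\hat xc_{12}$, so
$$y\hat f=\bar c_{23}\,\hat x\,\phi_+^3(f)\,c_{12}=\bar c_{23}\,\phi_+^3(f)\,\hat x\,c_{12}=\hat fy.$$
The first equality is Lemma 3.3 for the entries of $\hat f$. The other two are the images under $\phi_+$ of $[x_1,\phi_+^2(f)]=0$ and $\bar c\,\phi_+^2(f)=f\bar c$. ∎

Set $G=y-x$. It has eigenvalues $-1,0,1$, with eigenprojections $x$, $I-x-y$, $y$. These projections commute with every $\hat f$, so $G_1$ and $\hat G$ commute. We write $\{G\le i\}$ and $\{G\ge i\}$ for the corresponding sums of eigenspaces.

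**Lemma 4.3.** *For every $i$,*
$$S\{G_1\le i\}=\{\hat G\le i\},\qquad S\{\hat G\ge i\}=\{G_1\ge i\}.$$

*Proof.* The second equality is (2.5), since $\operatorname{Ker}\hat x=\operatorname{Ker}E_2$ and $\operatorname{Im}\hat y=\operatorname{Im}F_2$. For $i=-1$, the first equality is the definition of $\hat x$. It remains to prove that $S\operatorname{Ker}y_1=\operatorname{Ker}\hat y$.

Apply $\phi_+$ to the relations $(I-\hat x)Sx_1=0$ and $(I-x_1)S^{-1}\hat x=0$. The matrix $X$ commutes with $y_1$ and $S_{12}$, by Lemmas 4.2 and 3.3. So (4.4), (2.4) and (4.5) give
$$0=(I-X)S_{23}\hat xc_{12}=y_1(I-X)S_{12}^{-1}c_{23}=y_1S_{12}^{-1}(I-\hat y)c_{23},$$
$$0=\bar c_{12}(I-\hat x)S_{23}^{-1}X=\bar c_{23}S_{12}X(I-y_1)=\bar c_{23}\,\hat yS_{12}(I-y_1).$$
After cancelling $c_{23}$ and $\bar c_{23}$, these are the two required inclusions. ∎

**Proposition 4.4.** *The total degree $\Gamma=G_1+\hat G$ satisfies $\Gamma c=0$, $\bar c\,\Gamma=0$ and $[S,\Gamma]=0$.*

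*Proof.* The first two equations follow from (4.4). By (2.3) they imply that $S-S^{-1}$ commutes with $\Gamma$.

Decompose $V\otimes V\otimes\mathcal C$ into joint eigenspaces of $(G_1,\hat G)$, and consider the blocks leading from $(i,j)$ to $(k,m)$. By Lemma 4.3:

- the block of $S$ vanishes unless $m\le i$ and $k\ge j$;
- the block of $S^{-1}$ vanishes unless $m\ge i$ and $k\le j$.

If $k+m\ne i+j$, the two blocks are equal. Were they nonzero, all four inequalities would hold, giving $k+m=i+j$. So $S$ preserves the total degree. ∎

## 5. The module structure on $\mathcal C$

For $\xi\ne0$, the rules (5.16) and (5.17) of [13] read
$$M\cdot1=I+(\xi^{-1}-1)x+(\xi-1)y,\tag{5.1}$$
$$M_1R_{21}^{-1}\cdot x_2f=\bigl[I-(I-E_2)R_{12}z_2R_{12}^{-1}\bigr]^{-1}E_2\,M_1R_{21}^{-1}\cdot f\qquad(f\in\mathcal C).\tag{5.2}$$
The right side of (5.1) is $\xi^G$. Choose a square root of $\xi$ and put $D=\xi^{G^0/2}$. Following [14], define two matrices of linear operators on $\mathcal C$ by
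$$T^a\cdot f=\phi_a(f)\,m^aD^{-1},\qquad m^+=\xi^G,\quad m^-=I.\tag{5.3}$$

**Lemma 5.1.** *The operators (5.3) define an $\mathcal A_d$-module structure on $\mathcal C$.*

*Proof.* The matrices $T^\pm$ have the required triangular shapes. On a monomial of weight $\mu$, the entry $T^\pm_{jj}$ acts by $\xi^{\pm g_j/2}q^{\pm\langle w_j,\mu\rangle}$. Hence both matrices are invertible and the conditions on the diagonal hold. Applying (5.3) twice gives
$$T_1^aT_2^b\cdot f=\phi_a\phi_b(f)\;m^{ab}\;(D_1D_2)^{-1},\qquad m^{ab}=\phi_a(m^b)\,m^a_1.$$
By (3.4) and (4.2),
$$m^{++}=\xi^\Gamma,\qquad m^{--}=I,\qquad m^{+-}=\xi^{G_1},\qquad m^{-+}=S^{-1}\xi^{G_1}S.$$
Each of the three factors therefore satisfies the relations corresponding to (2.8). For the first factor this is Lemma 3.3. For the second it follows from Proposition 4.4 and the last display. The third commutes with $S$ and fixes $c$ and $\bar c$. ∎

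**Proposition 5.2.** *For every $\xi\ne0$ there is exactly one left $\tilde{\mathcal A}_d$-module structure on $\mathcal C$ satisfying (5.1) and (5.2). It is given by $M=T^+(T^-)^{-1}=\Lambda^*\Lambda$.*

*Proof.* Regard matrices of operators as operators on $V\otimes\mathcal C$, and let elements of $\mathcal C$ act by left multiplication. Then $T^af=\phi_a(f)T^a$.

Multiply (5.2) by $R_{21}$ on the right. By (3.4) it becomes $M_1\phi_-(x)=\phi_+(x)M_1$. This is equivalent to $M\phi_-(f)=\phi_+(f)M$ for all $f$, and hence to
$$(MT^-)f=\phi_+(f)(MT^-)\qquad(f\in\mathcal C).$$
Rule (5.1) says that $MT^-\cdot1=\xi^GD^{-1}$. So the two rules together hold if and only if $MT^-=T^+$.

For this $M$, the mixed relation in (2.8) gives $(T_1^-)^{-1}S^{-1}T_1^+=T_2^+S^{-1}(T_2^-)^{-1}$. Thus
$$M_1S^{-1}M_1=T_1^+T_2^+\,S^{-1}\,(T_1^-T_2^-)^{-1}.$$
By (2.8), this commutes with $S$ and sends $c$ to $\kappa^{-1}c$. These are the relations (2.7). ∎

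## 6. Finite-dimensional submodules

Let $\sigma$ be real, take $\xi^{1/2}=q^{-\sigma}$, and put $\lambda=-\sigma\sum_{j\ge r}w_j$. Then $\Lambda_{jj}$ acts on a monomial of weight $\mu$ by $q^{\langle w_j,\lambda+\mu\rangle}$, so $\mathcal C$ is a $\mathcal U_h$-module by (A). Since $\Lambda\cdot1=D$ is diagonal, the unit is a lowest weight vector of weight $\lambda$.

Let $\mathcal M_\sigma=\tilde{\mathcal A}_d\cdot1$. We claim that $\mathcal M_\sigma=\mathcal U_h\cdot1$. The inclusion $\subset$ follows from (A). For the converse, we show by induction on $j$ that $\mathcal M_\sigma$ is stable under row $j$ of $\Lambda$ and column $j$ of $\Lambda^*$. Subtracting the terms already treated from the entries of $M=\Lambda^*\Lambda$ shows stability under $\Lambda_{jj}^2$, $\Lambda_{jj}\Lambda_{jk}$ and $\Lambda^*_{kj}\Lambda_{jj}$. As $\Lambda_{jj}$ is diagonalizable with positive eigenvalues, stability under its square implies stability under all its real powers. This completes the induction.

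For the simple root $\alpha_i=w_s-w_t$ put
$$n_i=-\frac{2\langle\lambda,\alpha_i\rangle}{\langle\alpha_i,\alpha_i\rangle}=\frac{2\sigma(g_s-g_t)}{\langle\alpha_i,\alpha_i\rangle},\tag{6.1}$$
so that $\lambda=-\sum n_i\omega_i$. The next proof expresses $X_i^+$ as a $q$-commutator, as in Joseph's twisted adjoint action [3, §5.3.10], [14].

**Lemma 6.1.** *If $n_i\in\mathbb Z_+$, then $(X_i^+)^{n_i+1}\cdot1=0$.*

*Proof.* By (A) we may replace $X_i^+$ with $T^+_{st}$. Write $m=\xi^G$ and $\zeta=m_{st}$. The diagonal entries of $m$ are the numbers $m_{jj}=q^{2\langle w_j,\lambda\rangle}$. Since $T^+_{st}\cdot1=\xi^{-g_t/2}\zeta$, the element $\zeta$ has weight $\alpha_i$ in $\mathcal C$.

If $n_i=0$, then $\sigma=0$ or $g_s=g_t$. In either case $\zeta=0$, and we are done.

Otherwise $m_{ss}\ne m_{tt}$. Take the $(s,t)$ entry of $\hat fm=m\hat f$:
$$(\hat fm)_{st}=\hat f_{ss}\zeta+m_{tt}\hat f_{st}=\zeta\hat f_{tt}+m_{ss}\hat f_{st}.$$
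An index between $t$ and $s$ occurs only for $D_l$ and $i=1$. It contributes nothing, because $T^+_{1/2,-1/2}=0$ gives $m_{1/2,-1/2}=0$ and, on taking $\xi=1$, also $\hat f_{1/2,-1/2}=0$. Eliminating $\hat f_{st}$, we find
$$(m_{ss}-m_{tt})(\hat fm)_{st}=m_{ss}\hat f_{ss}\zeta-m_{tt}\zeta\hat f_{tt}.$$
By (3.3), $T^+_{st}\cdot\zeta^k$ is therefore a scalar multiple of
$$\bigl(q^{\langle w_s,\,2\lambda+k\alpha_i\rangle}-q^{\langle w_t,\,2\lambda+k\alpha_i\rangle}\bigr)\zeta^{k+1}.$$
This vanishes for $k=n_i$. ∎

By Lemma 6.1 and (B), $\mathcal M_\sigma$ is finite-dimensional and irreducible whenever all $n_i$ lie in $\mathbb Z_+$. Evaluating (6.1) gives the following list.

**Proposition 6.2.** *In each of the following cases, $\mathcal M_\sigma$ is the finite-dimensional irreducible $\mathcal U_h$-module with lowest weight $\lambda$.*

| Series | $r$ | $\sigma$ | $\lambda$ |
|---|---|---|---|
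| $B_l$ | $1$ | $\frac12\mathbb Z_+$ | $-2\sigma\omega_1$ |
| $B_l$ | $>1$ | $\mathbb Z_+$ | $-\sigma\omega_r$ |
| $C_l$ | any | $\mathbb Z_+$ | $-\sigma\omega_{r+1/2}$ |
| $D_l$ | $\frac12$ | $\frac12\mathbb Z_+$ | $-2\sigma\omega_1$ |
| $D_l$ | $\frac32$ | $\mathbb Z_+$ | $-\sigma(\omega_1+\omega_2)$ |
| $D_l$ | $>\frac32$ | $\mathbb Z_+$ | $-\sigma\omega_{r+1/2}$ |

## 7. Final remarks

Sections 3–5 use only the identities (2.2)–(2.6), the triangular form of $R$, and $\gamma\ne0$. Proposition 5.2 therefore holds for every complex $q\ne0,\pm1$, with a choice of $q^{1/2}$ for $B_l$. Positivity of $q$ enters only in Section 6.

Section 4 of [13] also proposes a $*$-algebra containing both the holomorphic and the antiholomorphic coordinates, and leaves its consistency as a conjecture. We neither use nor settle that conjecture.
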